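\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dft}{def}

\begin{document}

\title[Approximate conjugacy in infinite measure]{Approximate conjugacy of group actions in infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

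\begin{abstract}
Two infinite measure-preserving actions are approximately conjugate if a conjugation makes their generators agree outside a set of arbitrarily small measure. We prove that the free, elementwise conservative actions of a finitely generated amenable group are all approximately conjugate if and only if the group is virtually cyclic. This answers a question of Hoareau and Le Ma\^itre. We also classify the free actions of $\Z^d$ up to approximate conjugacy: a complete invariant is the conjugacy class of the part on which Birkhoff sums over cubes of side $n$ are $O(n^{d-1})$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies when two actions of an amenable group on an infinite measure space can be made to agree outside a small set. Let $\Ga$ be a group with a finite symmetric generating set $S$, acting by measure-preserving maps on standard nonatomic $\sigma$-finite spaces $(X,\la)$ and $(X',\la')$. The {\it defect} of a measure-preserving bijection $\Psi:X\to X'$ is
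\begin{equation}\label{eq defect}
\dft(\Psi)=\la(\{x\in X\,;\,\Psi(sx)\neq s\Psi(x)\text{ for some }s\in S\}).
\end{equation}
The two actions are {\it conjugate} if some $\Psi$ has zero defect, and {\it approximately conjugate} if the defect can be made arbitrarily small.

On a probability space, approximate conjugacy forgets almost everything. Rokhlin's lemma implies that any two free actions of $\Z$ are approximately conjugate, and the quasi-tilings of D. Ornstein and B. Weiss \cite{OW87} give the same for every amenable group. G. Elek \cite{El} treated hyperfinite actions that need not be free.

When $\la$ is {\it infinite}, requiring (\ref{eq defect}) to be small, or just finite, is much more restrictive. Early results in this direction, for a single transformation, are due to J. Choksi and S. Kakutani \cite{CK} and to S. Alpern, J. Choksi and V. Prasad \cite{ACP}. Recently, F. Hoareau and F. Le Ma\^itre \cite{HLM} obtained the classification for $\Z$: two free actions are approximately conjugate if and only if their dissipative parts have fundamental domains of the same measure. In particular, the conservative ones form a single class.

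Following Y. Glasner and W. Lederle \cite{GL}, call an action {\it elementwise conservative} if each element of the group acts as a conservative transformation. Two questions arise for larger groups.
\begin{enumerate}[(i)]
\item Are all free, elementwise conservative, infinite measure-preserving actions of an infinite amenable group approximately conjugate?
\item Which invariant plays the role of the dissipative part?
\end{enumerate}
Question (i) is posed in \S4 of \cite{HLM}, where it is noted to be open even for $\Z^2$ and for virtually cyclic groups. We know of no later work on it. Our first theorem answers it for every finitely generated amenable group.

\begin{theorem}\label{thm 1}
Let $\Ga$ be an infinite, finitely generated amenable group.
\begin{itemize}
\item[(a)] If $\Ga$ is virtually cyclic, then any two free, elementwise conservative, infinite measure-preserving actions of $\Ga$ are approximately conjugate.
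\item[(b)] Otherwise, $\Ga$ has two free, ergodic, elementwise conservative, infinite measure-preserving actions such that every measure-preserving bijection between their spaces has infinite defect.
\end{itemize}
\end{theorem}

For $\Z^d$ we also answer (ii). Given an action $(T_v)_{v\in\Z^d}$ and a function $f$, write
$$\Sigma_nf=\sum_{v\in Q_n}f\circ T_v\,,\qquad Q_n=\{-n,\ldots,n\}^d.$$

\begin{theorem}\label{thm 2}
Let $d\ge1$. For a free measure-preserving action of $\Z^d$ and a strictly positive $f\in L^1(\la)$, the invariant set
\begin{equation}\label{eq H}
H=\left\{x\in X\,;\,\limsup_{n\to\infty}\frac{\Sigma_nf(x)}{n^{d-1}}<\infty\right\}
\end{equation}
does not depend on $f$, modulo null sets. Two free infinite measure-preserving actions of $\Z^d$ are approximately conjugate if and only if their restrictions to the respective sets $H$ are conjugate.
\end{theorem}

The last condition is understood to hold when both sets are null. If $d=1$, then $H$ is the dissipative part and we recover the theorem of \cite{HLM}. If $d\ge2$, the action on $H$ may be very recurrent.

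\begin{corollary}\label{cor}
Among the free, ergodic, infinite measure-preserving actions of $\Z^d$, those with $\la(H)=0$ are all approximately conjugate, and any other one is approximately conjugate only to its own conjugates. For $d\ge2$ there is a continuum of such actions that are elementwise conservative and pairwise not approximately conjugate.
\end{corollary}

The proofs rest on a notion of capacity. We call an action {\it parabolic} if every set of finite measure lies inside sets of finite measure with arbitrarily small boundary. A free parabolic action can be absorbed, at an arbitrarily small cost, by any free action on an infinite measure space. This gives the positive results. The main difficulty in Theorem \ref{thm 1}(b) is to make every cyclic subgroup recurrent while keeping the capacity positive, with no algebraic information about $\Ga$. For this we need finite subsets of $\Ga$ that are expensive to enclose and never meet a coset of certain cyclic subgroups in exactly one point. We find them by counting: there are more sets that are expensive to enclose than parity patterns along cosets, so we may take the symmetric difference of two sets with the same pattern.

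Section \ref{section preliminaries} fixes the notation, defines the capacity and states the results that we quote. Section \ref{section absorption} proves the absorption property and Theorem \ref{thm 1}(a). The counting argument occupies Section \ref{section thin}, and Section \ref{section examples} uses it to prove Theorem \ref{thm 1}(b). Section \ref{section Zd} contains the proofs of Theorem \ref{thm 2} and Corollary \ref{cor}. A lemma needed for non-ergodic actions is left to Appendix \ref{appendix}.

\begin{remark}
The picture is parallel to the perturbation theory of operators. Our capacity is an analogue of D. Voiculescu's obstruction to diagonalization modulo a normed ideal \cite{Vo}, Proposition \ref{prop absorption} corresponds to his absorption theorem, and the invariance of $H$ recalls the invariance of the absolutely continuous part under trace class perturbations.
\end{remark}

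\section{Preliminaries}\label{section preliminaries}

\subsection{General notation}

Until Section \ref{section final}, $\Ga$ is an amenable group with a finite symmetric generating set $S$. The word length of $g$ is $|g|$, and $B_r=\{g\in\Ga\,;\,|g|\le r\}$. Distances and connectedness refer to the Cayley graph with edges $\{g,sg\}$, $s\in S$. Right translations are automorphisms of this graph. For a finite $K\subset\Ga$, let $|K|$ be its cardinality and $\partial K$ the set of edges with exactly one endpoint in $K$. Thus $|\partial K|\le|S||K|$, and $|\partial K|$ is additive over the connected components of $K$.

An {\it action} is a free measure-preserving Borel action on a standard nonatomic $\sigma$-finite space, whose total measure may be finite. We denote it by its space, write $\la$ for the measure, and discard null sets without comment. An {\it embedding} of one action into another is an equivariant measure-preserving injection. Its image is an invariant set.

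We write $X\approx X'$ for approximate conjugacy. This is an equivalence relation, because $\dft(\Psi^{-1})=\dft(\Psi)$ and $\dft(\Psi'\circ\Psi)\le\dft(\Psi')+\dft(\Psi)$. The set where $\Psi(gx)\neq g\Psi(x)$ has measure at most $|g|\dft(\Psi)$, so the relation does not depend on $S$ and coincides with the $\la$-approximate conjugacy of \cite{HLM}.

If a map $j$ is defined only on a subset $G$ of an action, its {\it defect set} consists of the $z\in G$ such that, for some $s\in S$, either $sz\notin G$ or $j(sz)\neq sj(z)$.

\subsection{Capacity}\label{sub capacity}

For sets $E,A\subset X$ of finite measure, let
$$\Per(E)=\sum_{s\in S}\la(\{x\in E\,;\,sx\notin E\})$$
and
$$\capa(A)=\inf\{\Per(E)\,;\,A\subset E,\ \la(E)<\infty\}.$$
As $g\mapsto\la(gE\setminus E)$ is subadditive, we have the following bound and its version for finite $K\subset\Ga$:
\begin{equation}\label{eq word}
\la(gE\setminus E)\le|g|\Per(E)\,,\qquad |gK\setminus K|\le|g||\partial K|.
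\end{equation}

The capacity is monotone and subadditive, and $\capa(A)\le|S|\la(A)$. Therefore, inside a set of finite measure, it is continuous along increasing unions and countably subadditive. If $A$ lies in an invariant set $Z$, then its capacities in $X$ and in $Z$ are equal, since $E$ can be replaced by $E\cap Z$. Finally, $A\subset E$ implies $sA\subset E\cup(sE\setminus E)$, so that $\capa(sA)\le(1+|S|)\capa(A)$.

\begin{definition}
The {\it parabolic part} $X_p$ is the essential union of the sets of zero capacity, and the {\it hyperbolic part} is $X_h=X\setminus X_p$. The action is {\it parabolic} if $X=X_p$.
\end{definition}

By the above properties, both parts are invariant, every subset of $X_p$ of finite measure has zero capacity, and embeddings send hyperbolic parts into hyperbolic parts. An invariant set of finite measure has zero capacity, so $\la(X_h)$ is either $0$ or $\infty$.

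\begin{lemma}\label{lemma parabolic}
Let $Z$ be a parabolic action.
\begin{itemize}
\item[(a)] $Z$ is elementwise conservative.
\item[(b)] If $\Psi:X\to Z$ is a measure-preserving bijection, then $\capa(A)\le|S|\dft(\Psi)$ for every $A\subset X$ of finite measure.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $A$ have finite measure and disjoint images $g^kA$, $k\in\Z$. If $E\supset A$ has finite measure, then $\sum_k\la(E\cap g^kA)<\infty$, so the forward $g$-orbit of almost every point of $A$ leaves $E$. The first exit defines a measure-preserving injection of $A$ into $gE\setminus E$. By (\ref{eq word}), $\la(A)\le|g|\capa(A)=0$.

(b) For $E\supset\Psi(A)$ of finite measure, $\Per(\Psi^{-1}E)\le\Per(E)+|S|\dft(\Psi)$. Take the infimum over $E$.
\end{proof}

\subsection{Quoted results}

We will use the following theorems.

\begin{enumerate}
\item[(Q1)] The orbit relation of a nonsingular action of a countable amenable group is, modulo a null set, an increasing union of Borel equivalence relations with finite classes \cite{OW80}, \cite{CFW}. If the action is ergodic and preserves a nonatomic probability, the relation is isomorphic to eventual equality on $\{0,1\}^\N$ with the fair coin measure \cite{Dye}.
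\item[(Q2)] A Borel graph of bounded degree has a proper Borel coloring with finitely many colors, and hence a Borel maximal independent set \cite{KST}.
\item[(Q3)] Suppose that $\Ga$ is infinite and not virtually cyclic. Then there is $\kappa\ge1$ such that, for every $b\ge1$, at most $\kappa^b$ minimal edge cutsets of cardinality $b$ separate a given vertex of the Cayley graph from infinity. Indeed, $\Ga$ has superlinear growth \cite{WD}, so its percolation threshold is less than one \cite{DGRSY}, and this implies the exponential bound by a theorem of P. Easo, F. Severo and V. Tassion \cite{EST}.
\item[(Q4)] For a free ergodic measure-preserving action of $\Z^d$ and $f_0,f\in L^1$ with $\int f\neq0$, the ratio $\Sigma_nf_0/\Sigma_nf$ converges almost everywhere to $\int f_0/\int f$ \cite{Ho}. By the ergodic decomposition, if $f>0$ then this ratio has a finite limit almost everywhere also for non-ergodic actions.
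\end{enumerate}

The first of them is mostly needed in the next form.

\begin{lemma}\label{lemma cutting}
Let $G$ be a set of finite measure in an action, and $\delta>0$. There is a Borel equivalence relation $R$ on $G$, whose classes are finite subsets of orbits, such that
$$\la(\{z\in G\,;\,(z,sz)\notin R\text{ for some }s\in S\})\le\Per(G)+\delta.$$
\end{lemma}

\begin{proof}
Restrict to $G$ the relations given by (Q1). The corresponding sets decrease to $\{z\in G\,;\,sz\notin G\text{ for some }s\in S\}$, whose measure is at most $\Per(G)$.
\end{proof}

\section{Absorption of parabolic actions}\label{section absorption}

\subsection{Copies of sets of finite measure}

\begin{lemma}\label{lemma copy}
Let $X,Z$ be actions with $\la(X)=\infty$. Let $G\subset Z$ and $N\subset X$ have finite measure, and let $\delta>0$. Then there is a measure-preserving injection $j:G\to X\setminus N$ whose defect set has measure at most $\Per(G)+\delta$.
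\end{lemma}

\begin{proof}
Take $R$ from Lemma \ref{lemma cutting}, and split a Borel transversal of $R$ into countably many sets $Z_i$ such that the class of every $z\in Z_i$ is $K_iz$, for a finite $K_i\subset\Ga$. By freeness, the sets $kZ_i$, $k\in K_i$, $i\ge1$, partition $G$.

We choose inductively $W_i\subset X$ with $\la(W_i)=\la(Z_i)$ such that the sets $kW_i$, $k\in K_i$, $i\ge1$, are pairwise disjoint and miss $N$. At the $i$-th step, the union $N'$ of $N$ and of the sets already chosen has finite measure. By (Q2), the graph on $X$ that joins $x$ to $gx$ for $g\in K_i^{-1}K_i\setminus\{e\}$ has an independent set of infinite measure. Remove $K_i^{-1}N'$ from it, and let $W_i$ be a subset of what remains with the required measure.

Take measure-preserving bijections $\psi_i:Z_i\to W_i$ and put $j(kz)=k\psi_i(z)$ for $z\in Z_i$, $k\in K_i$. Then $j(sz)=sj(z)$ whenever $(z,sz)\in R$.
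\end{proof}

\subsection{Absorption}

\begin{proposition}\label{prop absorption}
If $\la(X)=\infty$ and $Z$ is parabolic, then $X\sqcup Z\approx X$.
\end{proposition}

The idea is to place in $X$ disjoint copies of larger and larger parts of $Z$, and to move each copy into the next one. The regions left vacant fit together to form $Z$.

\begin{proof}
Fix $\ve>0$. As $Z$ is parabolic, there are sets of finite measure $\emptyset=G_0\subset G_1\subset G_2\subset\cdots$ with union $Z$ and $\Per(G_n)<2^{-n}\ve$. By Lemma \ref{lemma copy}, there are measure-preserving injections $j_n:G_n\to X$, $n\ge1$, with disjoint images and with defect sets $D_n$ of measure at most $2^{-n}\ve$. Define $\Psi:X\sqcup Z\to X$ by
$$
\begin{array}{rcll}
\Psi(z)&=&j_n(z)&\text{ for }z\in G_n\setminus G_{n-1},\\
\Psi(j_n(z))&=&j_{n+1}(z)&\text{ for }z\in G_n,\\
\Psi(x)&=&x&\text{ for }x\in X\setminus\bigcup_nj_n(G_n).
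\end{array}
$$
Since $j_n(G_n)=j_n(G_n\setminus G_{n-1})\sqcup j_n(G_{n-1})$, this is a measure-preserving bijection. The set
$$W=\bigcup_{n\ge1}D_n\ \cup\ \bigcup_{n\ge1}j_n\big(G_n\cap(D_n\cup D_{n+1})\big)$$
has measure at most $3\ve$. Let us check that $\Psi$ commutes with each $s\in S$ at every point outside $W\cup SW$.
\begin{enumerate}[$\bullet$]
\item Let the point be $z\in G_n\setminus G_{n-1}$. Then $sz\in G_n$ and $j_n(sz)=sj_n(z)$. Moreover $sz\notin G_{n-1}$, for otherwise $sz\in D_{n-1}$ and $z\in SW$. Hence $\Psi(sz)=s\Psi(z)$.
\item Let it be $x=j_n(z)$. Then $z\notin D_n\cup D_{n+1}$, so $sx=j_n(sz)$ and $\Psi(sx)=j_{n+1}(sz)=s\Psi(x)$.
\item Let it be $x\in X\setminus\bigcup_nj_n(G_n)$. If $sx=j_n(z)$ for some $n,z$, then $z\in D_n$, because $s^{-1}j_n(z)$ is not in the image of $j_n$. This would put $x$ in $SW$. Hence $\Psi$ fixes both $x$ and $sx$.
\end{enumerate}
Therefore $\dft(\Psi)\le3(1+|S|)\ve$.
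\end{proof}

\begin{corollary}\label{cor sufficient}
Two actions on infinite measure spaces with conjugate hyperbolic parts are approximately conjugate. This holds in particular if both are parabolic.
\end{corollary}

\begin{proof}
If the hyperbolic parts are null, then $X\approx X\sqcup X'\approx X'$. If not, they have infinite measure, and $X=X_h\sqcup X_p\approx X_h\approx X'_h\approx X'$.
\end{proof}

\subsection{Virtually cyclic groups}

\begin{proof}[Proof of Theorem \ref{thm 1}(a)]
By Corollary \ref{cor sufficient}, it suffices to show that an elementwise conservative action is parabolic. Write $\Ga=F\langle t\rangle$ with $F$ finite and $e\in F$, and choose $J$ such that $SF\subset F\{t^k\,;\,|k|\le J\}$. Given $A$ of finite measure, let $W_n=\bigcup_{|k|\le n}t^kA$. Since $t$ and $t^{-1}$ are conservative,
$$\la(t^{\pm(n+1)}A\setminus W_n)=\la(\{x\in A\,;\,t^{\pm k}x\notin A\text{ for }1\le k\le2n+1\})\longrightarrow0.$$
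Thus $\la(W_{n+J}\setminus W_n)\to0$. The set $E_n=FW_n$ contains $A$ and $SE_n\subset FW_{n+J}$, so
$$\Per(E_n)\le|S||F|\,\la(W_{n+J}\setminus W_n)\longrightarrow0.\qedhere$$
\end{proof}

\section{Construction of thin sets}\label{section thin}

In this section and the next, $\Ga$ is infinite and not virtually cyclic.

\subsection{Thin sets and their products}

\begin{definition}
A finite set $C\subset\Ga$ is {\it $\eta$-thin} if
$$|K\cap C|\le\eta|\partial K|$$
for every finite connected $K\subset\Ga$ with $|K\cap C|\ge2$.
\end{definition}

Singletons are $\eta$-thin for every $\eta>0$, and thinness passes to right translates. Taking $K$ to be a geodesic, we see that the distance $r$ between two distinct points of an $\eta$-thin set satisfies
\begin{equation}\label{eq separation}
\eta|S|(r+1)\ge2.
\end{equation}

\begin{lemma}\label{lemma product}
If $A$ is $\delta$-thin, there is $\eta>0$ such that $AC$ is $\delta$-thin for every $\eta$-thin set $C$.
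\end{lemma}

\begin{proof}
Let $A\subset B_r$, and take $\eta$ with $2\eta|S|r\le1$ and $2\eta|A|\le\delta$. Let $K$ be finite and connected with $|K\cap AC|\ge2$, and let $N$ be the number of $c\in C$ for which $K$ meets $Ac$. If $N=1$, apply the thinness of $Ac$. If $N\ge2$, join $K$ to each of these points $c$ by a path of length at most $r$. The resulting connected set contains at least $N$ points of $C$ and has at most $|\partial K|+|S|rN$ boundary edges. Hence $N\le\eta|\partial K|+N/2$, and
$$|K\cap AC|\le|A|N\le2\eta|A||\partial K|\le\delta|\partial K|.\qedhere$$
\end{proof}

Call a finite set {\it solid} if it is connected and all components of its complement are infinite. Adding to a finite connected set the finite components of its complement produces a solid set and creates no boundary edges. So it is enough to test thinness on solid sets. If $K$ is solid and $v\in K$, then $\partial K$ is a minimal cutset separating $v$ from infinity, and it determines $K$. By (Q3),
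\begin{equation}\label{eq solid}
|\{K\text{ solid}\,;\,v\in K,\ |\partial K|=b\}|\le\kappa^b.
\end{equation}

\subsection{Thin sets with even intersections}

\begin{proposition}\label{prop parity}
Let $\eta>0$, and let $h_1,\ldots,h_m\in\Ga$, $m\ge0$, have infinite order. There is an $\eta$-thin set $C$, with $e\in C$ and $|C|\ge2$, which meets every coset $\langle h_i\rangle g$ in an even number of points.
\end{proposition}

We first select suitable F\o lner sets.

\begin{lemma}\label{lemma folner}
For every $L_0>0$ there is a finite $\Phi\subset\Ga$ such that $L=|\Phi|/|\partial\Phi|$ is at least $L_0$ and
\begin{equation}\label{eq folner}
|K\cap\Phi|\le L|\partial K|\quad\text{for every finite }K\subset\Ga.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$, let $I(j)\ge1$ be the minimum of $|\partial K|$ over the finite sets with $|K|\ge j$. The function $I$ is nondecreasing and, by amenability, $\inf_jI(j)/j=0$. Let $n$ be the least integer with $I(n)/n\le1/L_0$, and take $\Phi$ with $|\Phi|\ge n$ and $|\partial\Phi|=I(n)$. Then $L\ge L_0$. We have $I(j)\ge j/L$ for $j<n$ by the choice of $n$, and for $n\le j\le|\Phi|$ by monotonicity. Apply this to $j=|K\cap\Phi|$.
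\end{proof}

\begin{proof}[Proof of Proposition \ref{prop parity}]
By (\ref{eq solid}), there is $r$ such that every solid set with fewer than $4/\eta$ boundary edges has diameter less than $r$. Put
$$z=(6\kappa)^{4/\eta},\qquad\ve=\frac{\log2}{z-1},\qquad M=|h_1|+\cdots+|h_m|.$$
By Lemma \ref{lemma folner}, choose $\Phi$ with $L$ so large that $p=\ve/L<1$ and
\begin{equation}\label{eq L}
p^{-\ve/(2|B_r|)}>2^{M+1}.
\end{equation}
Let $N$ be a maximal subset of $\Phi$ whose points are at mutual distance at least $r$. Then $|N|\ge|\Phi|/|B_r|$. Let $\mathcal K$ be the family of solid sets containing at least two points of $N$, so that $|\partial K|\ge4/\eta$ for $K\in\mathcal K$. Call $G\subset N$ {\it good} if
$$|K\cap G|\le\frac\eta2|\partial K|\quad\text{for every }K\in\mathcal K.$$

\noindent{\bf Claim 1.} There are more than $2^{(M+1)|\partial\Phi|}$ good sets.\\

We use a Peierls estimate followed by deletion. Form a random set $G$ by keeping each point of $N$ independently with probability $p$. Say that $K\in\mathcal K$ is {\it crowded} if $|K\cap G|>\eta|\partial K|/2$, and let $G'$ be the set of points of $G$ that lie in no crowded set. Then $G'$ is good.

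Fix $v\in N$ and $K\in\mathcal K$ with $v\in K$ and $|\partial K|=b$. The binomial variable $\xi=|K\cap G\setminus\{v\}|$ is independent of the event $v\in G$, and by (\ref{eq folner}) its mean is at most $pLb=\ve b$. If $K$ is crowded, then $\xi>\eta b/2-1\ge\eta b/4$. Hence
$$\PP(K\text{ is crowded}\mid v\in G)\le z^{-\eta b/4}\,\E z^\xi\le z^{-\eta b/4}e^{(z-1)\ve b}=(3\kappa)^{-b}.$$
Summing over $K$ with (\ref{eq solid}) gives $\PP(v\notin G'\mid v\in G)\le\sum_{b\ge1}3^{-b}=1/2$. Therefore
$$\E|G'|\ge\frac{p|N|}2\ge\frac{\ve|\partial\Phi|}{2|B_r|}\,\cdot$$
For a fixed good set $G_0$ we have $\PP(G'=G_0)\le\PP(G_0\subset G)=p^{|G_0|}$. By Jensen's inequality, the number of good sets is then at least
$$\sum_{G_0}\PP(G'=G_0)\,p^{-|G_0|}=\E\,p^{-|G'|}\ge p^{-\E|G'|},$$
and the claim follows from (\ref{eq L}).\\

\noindent{\bf Claim 2.} At most $M|\partial\Phi|$ of the cosets $\langle h_i\rangle g$, $1\le i\le m$, $g\in\Ga$, meet $\Phi$.\\

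As $h_i$ has infinite order, each coset of $\langle h_i\rangle$ that meets $\Phi$ contains a point of $h_i\Phi\setminus\Phi$. Now use (\ref{eq word}).\\

We finish with the pigeonhole argument behind Hamming's bound for codes. Attach to each good set the parity of its cardinality and the parities of its intersections with the cosets in Claim 2. There are at most $2^{1+M|\partial\Phi|}$ such lists, so two different good sets $G_1,G_2$ have the same one. Their symmetric difference $C$ is nonempty, has even cardinality, and meets every coset $\langle h_i\rangle g$ in an even number of points. A solid set $K$ with $|K\cap C|\ge2$ belongs to $\mathcal K$, whence
$$|K\cap C|\le|K\cap G_1|+|K\cap G_2|\le\eta|\partial K|.$$
So $C$ is $\eta$-thin. A right translation puts $e$ in $C$ and keeps the other properties.
\end{proof}

\section{Two actions at infinite distance}\label{section examples}

Theorem \ref{thm 1}(b) follows from Lemma \ref{lemma parabolic} and two constructions.\\

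\noindent{\bf Step 1.} $\Ga$ has an ergodic parabolic action on an infinite measure space.\\

\noindent{\bf Step 2.} $\Ga$ has an ergodic, elementwise conservative action on an infinite measure space with sets of arbitrarily large capacity.

\subsection{A parabolic skew product}

We use a cocycle which is a series of coboundaries with independent two-valued transfer functions, as P. Cirilo, Y. Lima and E. Pujals \cite{CLP} did over rotations. By (Q1), applied to a Bernoulli shift, $\Ga$ acts freely on $Y=\{0,1\}^\N$, preserving the fair coin measure $\mu$, so that two points are in the same orbit exactly when they differ in finitely many coordinates. Choose $i_1<i_2<\cdots$ with
$$\mu(\{y\in Y\,;\,(sy)_{i_k}\neq y_{i_k}\text{ for some }s\in S\})\le2^{-k},$$
and let $m_n(y)=y_{i_1}+\cdots+y_{i_n}$. The sequence $m_n(gy)-m_n(y)$ is eventually constant, and its limit $\phi(g,y)$ is a cocycle. So
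$$g(y,u)=(gy,u+\phi(g,y))$$
is a free action on $Y\times\Z$ that preserves $\mu\times$ counting measure.

The set $E_n=\{(y,u)\,;\,|u-m_n(y)|\le2n\}$ has measure $4n+1$ and contains $Y\times\{-n,\ldots,n\}$. A generator can change $u-m_n(y)$ only by changing some $y_{i_k}$ with $k>n$. Thus $\Per(E_n)\le|S|(4n+1)2^{-n}$, and the action is parabolic.

If $f$ is a bounded invariant function, each $f(\cdot,u)$ is invariant under finite changes of the coordinates outside $\{i_k\}$ and under finite permutations of the coordinates $i_k$. It therefore depends only on the latter, and is constant by the Hewitt--Savage law. Changing $y_{i_1}$ from $0$ to $1$ shows that the constants for $u$ and $u+1$ are equal. The action is ergodic, and Step 1 is complete.

\subsection{An action with large capacities}\label{sub CF}

We apply the $(C,F)$-construction of A. del Junco \cite{dJ} and A. Danilenko \cite{Da} to thin sets. Starting from $F_0=\{e\}$, we choose finite sets $C_n,F_n\subset\Ga$ and positive numbers $\delta_n$. Write
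$$k_n=|C_1|\cdots|C_n|\quad\text{and}\quad A_{m,n}=C_{m+1}\cdots C_n,$$
with $k_0=1$ and $A_{m,m}=\{e\}$. The number $\delta_m\le1/((m+1)k_m)$ is chosen after $C_1,\ldots,C_m$, and may be as small as we like. For $n\ge1$ we require:
\begin{enumerate}
\item[(C1)] $e\in C_n$, $|C_n|\ge2$, and the sets $F_{n-1}c$, $c\in C_n$, are disjoint.
\item[(C2)] $A_{m,n}$ is $\delta_m$-thin for $0\le m<n$.
\item[(C3)] If $f\in F_{n-1}$ and $g\in B_n$ has infinite order, then $C_n$ meets every coset $\langle f^{-1}gf\rangle c$ in an even number of points.
\item[(C4)] $F_n$ is a ball centered at $e$, it contains $B_nF_{n-1}C_n$, and $|F_n|\ge2|F_{n-1}||C_n|$.
\end{enumerate}
Proposition \ref{prop parity} provides an $\eta$-thin set $C_n$ satisfying (C3). If $\eta$ is small enough, then (C1) holds by (\ref{eq separation}), and (C2) holds by Lemma \ref{lemma product} applied to each $A_{m,n-1}$. Any large ball then satisfies (C4).

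Let $\Omega_n=\prod_{j>n}C_j$, with the product of the uniform probabilities, and let $X_n=F_n\times\Omega_n$, where each point of $F_n$ has mass $1/k_n$. The map
$$(f,c_n,c_{n+1},\ldots)\longmapsto(fc_n,c_{n+1},\ldots)$$
is a measure-preserving injection of $X_{n-1}$ into $X_n$, which we treat as an inclusion. The union $X=\bigcup_nX_n$ is nonatomic and has infinite measure. Define
$$g(f,\omega)=(gf,\omega)\quad\text{if }(f,\omega)\in X_n\text{ and }gf\in F_n.$$
These formulas are compatible with the inclusions and, by (C4), they apply to any given $g$ and $x$ once $n$ is large. We obtain a free measure-preserving action. Every orbit meets $X_0=\Omega_0$, and the trace of an invariant set on $X_0$ is a tail event, so the action is ergodic.

\begin{lemma}
The action $X$ is elementwise conservative.
\end{lemma}

\begin{proof}
Only elements $g$ of infinite order need attention. Let $\la(E)>0$. By martingale convergence, there are $n\ge|g|$ and $f\in F_{n-1}$ such that $E$ occupies more than half of the cylinder $U=\{f\}\times\Omega_{n-1}$. By (C3), $C_n$ splits into pairs $\{c,c'\}$ with $c'=(f^{-1}gf)^kc$, that is, $fc'=g^kfc$, for some $k\neq0$ depending on the pair. Exchanging the coordinate $c_n$ with its partner is then a measure-preserving involution of $U$, given piecewise by nonzero powers of $g$. It cannot send $E\cap U$ to a disjoint set. So $\la(E\cap g^kE)>0$ for some $k\neq0$.
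\end{proof}

\begin{lemma}\label{lemma large capacity}
For every $m\ge0$, $\capa(X_{m+1})\ge m+1$.
\end{lemma}

\begin{proof}
Let $E\supset X_{m+1}$ have finite measure. For $n\ge m+2$, let $E_n=E\cap X_{n-1}$ and
$$K_\omega=\{f\in F_n\,;\,(f,\omega)\in E_n\},\qquad\omega\in\Omega_n.$$
We have $K_\omega\subset F_{n-1}C_n$, so $SK_\omega\subset F_n$ and
$$\Per(E_n)=\frac1{k_n}\int_{\Omega_n}|\partial K_\omega|\,d\omega.$$
The set $K_\omega$ contains $F_{m+1}a$ for every $a\in A_{m+1,n}$. Each of these balls is connected and contains $C_{m+1}a$, which has at least two points. Hence $A_{m,n}\subset K_\omega$, and no component of $K_\omega$ contains exactly one point of $A_{m,n}$. Summing (C2) over the components,
$$\frac{k_n}{k_m}=|A_{m,n}|\le\delta_m|\partial K_\omega|.$$
Thus $\Per(E_n)\ge1/(k_m\delta_m)\ge m+1$. Since $\Per(E_n)\le\Per(E)+|S|\la(E\setminus E_n)$, letting $n\to\infty$ gives $\Per(E)\ge m+1$.
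\end{proof}

This completes Step 2, and with it the proof of Theorem \ref{thm 1}.

\section{Classification of $\Z^d$-actions}\label{section Zd}

Here $\Ga=\Z^d$, $S$ consists of the standard basis vectors and their negatives, and actions are written $(T_v)$. For $f\ge0$ in $L^1$, the function
$$\theta_f=\limsup_{n\to\infty}\frac{\Sigma_nf}{(2n+1)^{d-1}}$$
is invariant. To each set $D$ of finite measure we associate the invariant set
$$X(D)=\{x\in X\,;\,\theta_{\ind_D}(x)<1/(9d)\}.$$
We will see that $X(D)$ covers most of $X_h$ when $D$ is small, and that the dynamics on $X(D)$ survives any modification of the generators on $D$.

\subsection{Birkhoff sums and capacity}

\begin{lemma}\label{lemma vitali}
If $M>0$ and $A\subset\{\theta_f>M\}$ has finite measure, then
$$\capa(A)\le\frac{d\,2^d\|f\|_1}M\,\cdot$$
\end{lemma}

\begin{proof}
This is Vitali's covering argument, carried out along orbits. For $x\in A$, let $n(x)$ be the least $n\ge1$ with $\Sigma_nf(x)>M(2n+1)^{d-1}$, and call $\{T_vx\,;\,v\in Q_{n(x)}\}$ the {\it box} of $x$. By continuity of the capacity, we may assume that $n(x)\le N$ on $A$. For $n=N,N-1,\ldots,1$, consider the points with $n(x)=n$ whose boxes miss all boxes chosen before, and use (Q2) to choose among them a maximal Borel set $A_n$ with pairwise disjoint boxes.

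The box of any $x\in A$ meets a chosen box of radius at least $n(x)$. So $A$ is contained in $E=\bigcup_{n\le N}\bigcup_{v\in Q_{2n}}T_vA_n$. As $|\partial Q_{2n}|=2d(4n+1)^{d-1}\le d\,2^d(2n+1)^{d-1}$,
$$\Per(E)\le\sum_{n\le N}|\partial Q_{2n}|\,\la(A_n)\le\frac{d\,2^d}M\sum_{n\le N}\int_{A_n}\Sigma_nf\,d\la\le\frac{d\,2^d\|f\|_1}M\,,$$
because the sets $T_vA_n$, $v\in Q_n$, $n\le N$, are disjoint.
\end{proof}

\subsection{Giant components}

The {\it lower density} of a set $U\subset\Z^d$ is $\liminf_n|U\cap Q_n|/|Q_n|$. It is invariant under translations.

\begin{lemma}\label{lemma giant}
Let $\Delta\subset\Z^d$ satisfy $|\Delta\cap Q_n|<(2n+1)^{d-1}/(9d)$ for all large $n$. Then $\Z^d\setminus\Delta$ has a connected component of lower density at least $3/4$.
\end{lemma}

\begin{proof}
Let $\ell=2n+1$. Join each ordered pair of points of $Q_n$ by the path that adjusts the coordinates one after the other. A given edge lies on at most $\ell^{d+1}$ of these paths, since it fixes $d-1$ of the $2d$ coordinates of the pair. So, if $b(U)$ is the number of edges between $U\subset Q_n$ and $Q_n\setminus U$, then $|U||Q_n\setminus U|\le\ell^{d+1}b(U)$. In particular, $|U|\le4\ell\,b(U)$ whenever $|U|\le3\ell^d/4$.

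The sum of $b(U)$ over the components of $Q_n\setminus\Delta$ is at most $2d|\Delta\cap Q_n|$. If all of them had at most $3\ell^d/4$ points, we would get
$$\ell^d\le(1+8d\ell)|\Delta\cap Q_n|\le9d\ell\,|\Delta\cap Q_n|,$$
which is false for large $n$. Thus $Q_n\setminus\Delta$ has a component $U_n$ with $|U_n|>3|Q_n|/4$. For large $n$ the sets $U_n$ and $U_{n+1}$ must intersect, so they eventually all lie in one component of $\Z^d\setminus\Delta$.
\end{proof}

Such a component is unique, and we call it the {\it giant component}. We can now identify the set in (\ref{eq H}).

\begin{proposition}\label{prop H}
For every strictly positive $f\in L^1$, $X_h=\{\theta_f<\infty\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma vitali}, $\{\theta_f=\infty\}\subset X_p$. For the converse, fix $j\ge1$ and cover $X_p$ by sets $G_n$ of finite measure with $\sum_n\Per(G_n)<4^{-j}$. Lemma \ref{lemma cutting} gives relations $R_n$ on $G_n$, with finite classes, such that
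$$D_j=\bigcup_n\,\{x\in G_n\,;\,(x,T_sx)\notin R_n\text{ for some }s\in S\}$$
has measure at most $4^{-j}$. A path in an orbit that starts in $G_n$ and avoids $D_j$ stays in one class of $R_n$. So, for $x\in X_p$, all components of $\{v\in\Z^d\,;\,T_vx\notin D_j\}$ are finite. By Lemma \ref{lemma giant}, $\theta_{\ind_{D_j}}\ge1/(9d)$ on $X_p$. The integrable function $f_0=\sum_j2^j\ind_{D_j}$ thus has $\theta_{f_0}=\infty$ on $X_p$, and by (Q4) the same holds for $f$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop rigidity}
Let $T,T'$ be actions of $\Z^d$ on the same measure space $X$, and suppose that
$$D=\{x\in X\,;\,T_sx\neq T'_sx\text{ for some }s\in S\}$$
has finite measure. Let $X(D)$ be defined with respect to $T$. Then the restriction of $T$ to $X(D)$ embeds into $T'$.
\end{proposition}

\begin{proof}
For $x\in X(D)$, let $U(x)$ be the giant component of $\{v\,;\,T_vx\notin D\}$. Then $U(T_vx)=U(x)-v$. So the measurable set $W=\{x\in X(D)\,;\,0\in U(x)\}$ meets every orbit in $X(D)$, and $T_vx\in W$ exactly when $v\in U(x)$. Following a path from $0$ to $v$ inside $U(x)$, we find that
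\begin{equation}\label{eq agree}
T_vx=T'_vx\quad\text{for }x\in W\text{ and }v\in U(x).
\end{equation}
We claim that, for $x,x'\in W$ and $u\in\Z^d$,
\begin{equation}\label{eq iff}
x'=T_ux\iff x'=T'_ux.
\end{equation}
If $x'=T_ux$, then $u\in U(x)$ and (\ref{eq agree}) applies. Suppose that $x'=T'_ux$. The sets $U(x')$ and $U(x)-u$ have lower density at least $3/4$, so they share a point $v$. By (\ref{eq agree}),
$$T_vx'=T'_vx'=T'_{v+u}x=T_{v+u}x,$$
and hence $x'=T_ux$.

By (\ref{eq iff}), the formula $\Psi(T_vx)=T'_vx$, for $x\in W$ and $v\in\Z^d$, gives a well-defined injective map on $X(D)$. It is equivariant, and it preserves the measure because it equals $T'_vT_{-v}$ on $T_vW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 2}]
By Proposition \ref{prop H}, $H=X_h$. By Corollary \ref{cor sufficient}, it remains to show that $X\approx X'$ implies that $X_h$ and $X'_h$ are conjugate.

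For each $j\ge1$, a conjugate of the second action lives on $X$, and its generators agree with those of the first outside a set $D_j$ of measure at most $2^{-j}$. Let $A$ be a set of finite measure, each point of which lies outside $X(D_j)$ for infinitely many $j$. By Lemma \ref{lemma vitali} with $M=1/(10d)$, for every $k$,
$$\capa(A)\le\sum_{j\ge k}\capa(A\setminus X(D_j))\le10d^2\,2^d\sum_{j\ge k}2^{-j}.$$
So $\capa(A)=0$ and $A\subset X_p$. It follows that the invariant sets
$$H_k=X_h\cap\bigcap_{j\ge k}X(D_j)$$
increase to $X_h$. By Proposition \ref{prop rigidity}, each $H_k$ embeds into $X'$, and necessarily into $X'_h$. By Lemma \ref{lemma embeddings}(a), $X_h$ embeds into $X'_h$. The situation is symmetric, so Lemma \ref{lemma embeddings}(b) gives a conjugacy.
\end{proof}

\subsection{A continuum of classes}

\begin{proof}[Proof of Corollary \ref{cor}]
For an ergodic action, $H$ is null or conull, and the first assertion follows from Theorem \ref{thm 2}.

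Let $d\ge2$, and consider the action $X$ of Subsection \ref{sub CF}, in additive notation. Take $r_m\ge m$ with $A_{0,m}-A_{0,m}\subset Q_{r_m}$. By (\ref{eq separation}), we can choose $\delta_m$ so small that no two distinct points of $A_{m,n}$ differ by an element of $Q_{2r_m}$. Since $A_{0,n}=A_{0,m}+A_{m,n}$, for each $a\in A_{0,n}$ the cube $a+Q_{r_m}$ meets $A_{0,n}$ in exactly one translate of $A_{0,m}$. Therefore
\begin{equation}\label{eq visits}
\Sigma_{r_m}\ind_{X_0}=k_m\quad\text{on }X_0.
\end{equation}

The actions $(X,t\la)$, $t>0$, are ergodic and elementwise conservative. By Lemma \ref{lemma large capacity} they equal their hyperbolic parts, so it suffices to prove that they are pairwise not conjugate. Let $\Psi:X\to X$ be an equivariant bijection with $\la\circ\Psi^{-1}=t\la$. After composing it with some $T_v$, we may assume that $X_0\cap\Psi^{-1}X_0$ has positive measure. For almost every $x$ in this set, (Q4) and (\ref{eq visits}) give
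$$t=\lim_{m\to\infty}\frac{\Sigma_{r_m}\ind_{\Psi^{-1}X_0}(x)}{\Sigma_{r_m}\ind_{X_0}(x)}=\lim_{m\to\infty}\frac{\Sigma_{r_m}\ind_{X_0}(\Psi(x))}{\Sigma_{r_m}\ind_{X_0}(x)}=1.\qedhere$$
\end{proof}

\section{Final comments}\label{section final}

\noindent{\bf 1.} For a countable group that is not finitely generated, approximate conjugacy is defined in \cite{HLM} by letting $S$ range over all finite subsets. Applying Section \ref{section absorption} to the subgroup generated by $S$, we see that question (i) has a positive answer whenever every finitely generated subgroup is finite or virtually cyclic. This covers $\Q$ and the locally finite groups. We do not know whether there are further infinitely generated examples.\\

\noindent{\bf 2.} For a finitely generated nonamenable group the answer is negative for a simpler reason. A Bernoulli shift $(Y,\mu)$ has a spectral gap, so $\Per(E)\ge c\mu(E)$ whenever $\mu(E)\le1/2$. A union of infinitely many copies of $(Y,2\mu)$ then has no set of measure one and small perimeter, while a union of infinitely many copies of $(Y,\mu)$ has invariant sets of measure one.\\

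\noindent{\bf 3.} Corollary \ref{cor sufficient} holds for every finitely generated amenable group, but our proof of its converse uses the geometry of cubes. It would be interesting to know whether the converse holds for groups of exponential growth, such as the lamplighter group.

\appendix

\section{A fact on embeddings}\label{appendix}

The two statements below are instances of A. Tarski's laws for cardinal algebras \cite{Ta}. We give direct proofs.

\begin{lemma}\label{lemma embeddings}
Let $X,X'$ be actions.
\begin{itemize}
\item[(a)] If $X$ is an increasing union of invariant sets $H_k$, each of which embeds into $X'$, then $X$ embeds into $X'$.
\item[(b)] If each of $X,X'$ embeds into the other, then they are conjugate.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a finite measure $\nu$ on $X$ equivalent to $\la$.\\

\noindent{\bf Claim.} Given an embedding $\varphi:H_k\to X'$, there is an embedding $\varphi':H_{k+1}\to X'$ with $\nu(\{x\in H_k\,;\,\varphi'(x)\neq\varphi(x)\})\le2^{-k}$.\\

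Take any embedding $\psi:H_{k+1}\to X'$ and let $\sigma=\varphi^{-1}\psi$. This is an embedding of the invariant set $\psi^{-1}\varphi(H_k)$ into $H_k$. The set $V=H_{k+1}\setminus H_k$ misses the image of $\sigma$, so the points $\sigma^ix$, with $x\in V$ and $i\ge0$, are distinct whenever they are defined. Let $V_\infty$ be the set of $x\in V$ for which all of them are defined, and choose $N\ge1$ such that $W=\bigcup_{i\ge N}\sigma^iV_\infty$ has $\nu(W)\le2^{-k}$. Put
$$\varphi'=\varphi\ \text{ on }H_k\setminus W,\qquad\varphi'=\varphi\sigma\ \text{ on }W,\qquad\varphi'=\varphi\sigma^N\ \text{ on }V_\infty.$$
This maps $H_k\cup V_\infty$ bijectively onto $\varphi(H_k)$. For $x\in V\setminus V_\infty$, let $\sigma^ix$ be the last defined iterate and put $\varphi'(x)=\psi(\sigma^ix)$. These values are distinct and lie outside $\varphi(H_k)$. All the pieces involved are invariant, so $\varphi'$ is an embedding, as claimed.\\

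Applying the claim repeatedly gives embeddings $\varphi_k:H_k\to X'$. By the Borel--Cantelli lemma, $\varphi_k(x)$ is eventually constant for almost every $x$. The limit is injective, and it agrees with some $\varphi_k$ on each piece of a countable partition into invariant sets. So it is an embedding.

(b) Let $\varphi:X\to X'$ and $\psi:X'\to X$ be embeddings. The set $W=\bigcup_{i\ge0}(\psi\varphi)^i(X\setminus\psi(X'))$ is invariant. As in the Cantor--Bernstein theorem, the map equal to $\varphi$ on $W$ and to $\psi^{-1}$ elsewhere is a bijection, and hence a conjugacy.
\end{proof}

\end{document}
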